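# Balls in long-range percolation: an exact test for exponential growth and almost sure asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trapman gave a sufficient condition for graph-distance balls in long-range percolation on $\mathbb Z^d$ to grow exponentially. We replace it by a necessary and sufficient condition. For all summable regularly varying kernels with exponent $s\in[d,2d)$, we show that the logarithm of the volume of a ball in the infinite cluster is almost surely asymptotic to the logarithm of its mean. For $s>d$, the volume and its mean agree up to polynomial factors. We deduce sharp asymptotics for volumes and distances, and extend the distance theorem of Biskup and Krieger to all percolating parameters.

## 1. Introduction

Let $p:\mathbb Z^d\to[0,1]$ be symmetric with $p(0)=0$. The random graph $G$ contains each edge $\{x,y\}$ independently with probability $p(x-y)$. Write $D$ for its graph distance and $\|\cdot\|$ for the supremum norm, and put
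$$B_k(x)=\{y:D(x,y)\le k\},\qquad B_k=B_k(0),\qquad V(k)=\mathbb E|B_k|,$$
$$\Lambda_r=\{x\in\mathbb Z^d:\|x\|\le r\},\qquad \tau(r)=\sum_{\|x\|>r}p(x).$$
We make two assumptions.

* **(A1)** $\sum_xp(x)<\infty$, and $p(x)\asymp\|x\|^{-s}L(\|x\|)$ for large $\|x\|$, with $L$ slowly varying. Thus $s\ge d$.
* **(A2)** $G$ has an infinite cluster $\mathcal C_\infty$, which is then unique [8]. Either $p<1$ everywhere, or all nearest-neighbour edges have probability one.

This includes every summable kernel considered by Trapman [11]. For nonsummable kernels, $B_1$ is already infinite. When $s<2d$, put $\eta=\log_2(2d/s)$.

### Previous results

Trapman [11, Theorem 1.1] proved that $|B_k|^{1/k}\to1$ if $s>d$. For $s=d$ he assumed
$$L\text{ is eventually nonincreasing and }\int^\infty\frac{\log(1/L(r))}{r\log^2r}\,dr<\infty. \tag{T}$$
Under (T) he found $1<a_1\le a_2<\infty$ such that $a_1<|B_k|^{1/k}<a_2$ with probability tending to one, given $0\in\mathcal C_\infty$. He asked whether (T) can be dropped, whether $R_*=\lim V(k)^{1/k}$ exists, and whether $G$ has a nonamenable subgraph. Under the same integral condition, Chatterjee and Dey [7] showed that passage times in a first-passage analogue have order $\log\|x\|$.

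For $d<s<2d$, Biskup [3] proved that $D(0,x)=(\log\|x\|)^{1/\eta+o(1)}$ on $\mathcal C_\infty$. With all nearest-neighbour edges present, he also obtained $\log|B_k|=k^{\eta+o(1)}$ [4]. The sharpest result, which builds on Biskup and Lin [6], is due to Biskup and Krieger [5]. They assume that $p(x)\sim\beta|x|^{-s}$, that all nearest-neighbour edges are present, and that $\beta$ lies outside an unspecified, at most countable set. They show that $D(0,x)\sim\phi(r)(\log r)^{1/\eta}$ for most $x$ with $|x|<r$, where $\phi$ is log-log-periodic. They leave open the extension to general percolating kernels.

Bäumler [1] treats polynomial growth for $s\ge2d$. Hutchcroft [9] proved that almost sure and expected exponential growth rates agree for percolation on locally finite quasi-transitive graphs.

### New results

**Theorem 1.** The limit $R_*=\lim_kV(k)^{1/k}$ exists, and $|B_k|^{1/k}\to R_*$ almost surely on $\{0\in\mathcal C_\infty\}$. Moreover, $R_*>1$ if and only if
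$$\int^\infty\frac{\log(1/\tau(r))}{r\log^2r}\,dr<\infty. \tag{C}$$

The existence of $R_*$ is standard submultiplicativity, and the almost sure convergence is the long-range analogue of [9]. The main point is the test (C). Condition (T) implies (C). It cannot simply be dropped, by Theorem 3(c). It is also not necessary, even for monotone $L$ (Section 5.3).

**Theorem 2.** Let $d\le s<2d$. Almost surely on $\{0\in\mathcal C_\infty\}$,
$$\log|B_k|=\log V(k)+\begin{cases}O(\log k)&\text{if }s>d,\\ O(k^\varepsilon)\text{ for every }\varepsilon>0&\text{if }s=d.\end{cases}$$
In particular, $\log|B_k|\sim\log V(k)$, also when $R_*=1$.

**Theorem 3.** The following hold almost surely on $\{0\in\mathcal C_\infty\}$.

**(a)** If $d<s<2d$ and $L\equiv1$, then $\log|B_k|\sim\Gamma(k)$. Here $\Gamma:(0,\infty)\to(0,\infty)$ is deterministic, concave and strictly increasing, and $\Gamma(2t)=2^\eta\Gamma(t)$.

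**(b)** If $s=d$ and $L(r)=(\log r)^{-a}$ with $a>1$, then $|B_k|=R_*^k\,k^{O(1)}$.

**(c)** If $s=d$ and $L(r)=\exp\big(-b\log r/\log(1+\log r)\big)$ with $b>0$, then for a constant $c_*\in(0,\infty)$,
$$\log|B_k|\sim \frac{c_*\,k}{(\log k)^{b/(d\log2)}}.$$

Case (b) is Trapman's main example. Case (c) with $b=1$ is the example he singled out as not covered by his theorem.

**Theorem 4.** Suppose that $d<s<2d$, or that $s=d$ and (T) holds. Let $k_x=\min\{k:V(k)\ge\|x\|^d\}$. Conditionally on $0,x\in\mathcal C_\infty$,
$$D(0,x)/k_x\to1\quad\text{in probability as }\|x\|\to\infty.$$

Under (T) this gives $D(0,x)\sim d\log\|x\|/\log R_*$. In case 3(a) it gives
$$D(0,x)\sim\Gamma^{-1}(d\log\|x\|)=\phi(\|x\|)(\log\|x\|)^{1/\eta},\qquad\phi(r^{2d/s})=\phi(r).$$
This is the asymptotic of [5]. It now holds for each individual $x\to\infty$, with no exceptional parameters, and without requiring the nearest-neighbour edges to be present.

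Section 8 answers Trapman's question on nonamenable subgraphs in the negative.

The main new tool is Lemma 2.2. It reverses Trapman's first-moment bound up to a polynomial factor, and so yields a closed recursion for $V$. A recursion of this shape appears in [5] in the limit $\beta\to\infty$.

Throughout, $c$ and $C$ are positive constants whose values may change.

## 2. Inequalities for arbitrary kernels

In this section $p$ is any nonzero symmetric summable kernel. Define
$$g(k)=\log V(k),\qquad w(k)=\max_{j+m=k-1}\big(g(j)+g(m)\big),$$
$$\Psi(T)=\sum_x\min\{1,Tp(x)\},\qquad\psi(u)=\log\Psi(e^u).$$
The function $\Psi$ is nondecreasing, and $\Psi(T)/T$ is nonincreasing. An *optimal split* of $k\ge1$ is a pair $(j,m)$ with $0\le j\le m$ that attains $w(k)$.

Let $S_j=B_j\setminus B_{j-1}$, with $B_{-1}=\emptyset$, and let $\mathcal F_j=\sigma(B_0,\dots,B_j)$. Given $\mathcal F_j$, the edges with no endpoint in $B_{j-1}$ are independent and have their original probabilities. Hence
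$$\mathbb E\big[|B_{j+m}|\mid\mathcal F_j\big]\le|B_{j-1}|+|S_j|V(m)\le|B_j|V(m).$$
So $g$ is subadditive, $0\le g(k+1)-g(k)\le g(1)<\infty$, and
$$\gamma:=\log R_*=\lim_k g(k)/k=\inf_{k\ge1} g(k)/k$$
exists.

The next lemma is a form of the variance bound of Sadeh, Cohen and Kaplan [10] for influence processes. We include a proof.

**Lemma 2.1.** For $k=j+m+1$,
$$\operatorname{Var}\big(|B_k|\mid\mathcal F_j\big)\le(m+1)V(m)\,\mathbb E\big[|B_k|\mid\mathcal F_j\big].$$

*Proof.* Let $X_i=\mathbb E[|B_k|\mid\mathcal F_i]$, and condition on $\mathcal F_i$ for some $j\le i<k$. The vertices outside $B_i$ then belong to $S_{i+1}$ independently. We have $X_{i+1}=|B_i|+\Phi(S_{i+1})$, where $\Phi(A)$ is the expected number of vertices within distance $k-i-1$ of $A$ in $G-B_i$.

For $y\in A$, the difference $\Phi(A)-\Phi(A\setminus\{y\})$ is the expected number of vertices reached from $y$ and from no other point of $A$. These differences lie in $[0,V(m)]$, and their sum is at most $\Phi(A)$. By the Efron–Stein inequality,
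$$\operatorname{Var}(X_{i+1}\mid\mathcal F_i)\le\mathbb E\Big[\sum_{y}\big(\Phi(S_{i+1})-\Phi(S_{i+1}\setminus\{y\})\big)^2\,\Big|\,\mathcal F_i\Big]\le V(m)X_i.$$
Now sum over the $m+1$ martingale increments. ∎

In particular $\mathbb E|B_k|^2\le(k+1)V(k)^2$, and the Paley–Zygmund inequality gives
$$\mathbb P\big(|B_k|\ge V(k)/2\big)\ge\frac1{4(k+1)}. \tag{2.1}$$

**Lemma 2.2.** For all $j,m\ge0$,
$$\mathbb E\big[|B_{j+m+1}|\mid\mathcal F_j\big]\ge\frac{\Psi(|S_j|V(m))}{24(m+1)^2}.$$

*Proof.* We condition on $\mathcal F_j$ throughout. Write $A=B_j$, $S=S_j$ and $T=|S|V(m)$, and let $X$ be the left side. We may assume $S\neq\emptyset$.

Obtain $H$ from $G$ by independently resampling all edges that touch $A$. Then $H$ has the unconditioned percolation law. It is independent of the edges of $G$ between $S$ and $A^c$. Let $K_x$ and $K'_x$ be the balls of radius $m$ about $x$ in $H$ and in $H-A=G-A$, respectively, with $K_x'=\emptyset$ for $x\in A$.

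If an edge of $G$ joins $S$ to $K'_x$, then $x\in B_{j+m+1}$. Since $1-e^{-t}\ge\frac12\min\{1,t\}$,
$$2X\ge\sum_x\mathbb E\min\{1,\Sigma_x\},\qquad\Sigma_x=\sum_{y\in S,\ z\in K'_x}p(z-y).$$
Put $h=\min\{1,Tp\}$ and $Y_x=\max\{|K_x|,V(m)\}$. Then
$$\min\{1,\Sigma_x\}\ge\sum_{y\in S,\ z\in K'_x}\frac{h(z-y)}{|S|Y_x}\ge\sum_{y\in S,\ z\in K_x}\frac{h(z-y)}{|S|Y_x}-\frac{|K_x\setminus K'_x|}{V(m)}. \tag{2.2}$$
The first inequality holds because the middle expression is at most $1$ and at most $\Sigma_x$.

The set $K_x$ has the law of $x+K_0$, and $\sum_xh(x)=\Psi(T)$. Therefore the expectations of the first term on the right of (2.2) sum over $x$ to
$$\Psi(T)\,\mathbb E\min\{1,|K_0|/V(m)\}\ge\frac{\Psi(T)}{8(m+1)},$$
where we used (2.1).

For the second term we use mass transport. Fix an enumeration of the finite sequences of steps in $\mathbb Z^d$. For $z\in K_x$, let $\pi_{xz}$ be the vertex set of the first $H$-geodesic from $x$ to $z$. By translation invariance, for every vertex $y$,
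$$\sum_{x,z}\mathbb P(z\in K_x,\ y\in\pi_{xz})=\mathbb E\sum_{z\in K_0}|\pi_{0z}|\le(m+1)V(m).$$
If $z\in K_x\setminus K'_x$, then $\pi_{xz}$ meets $A$. Hence $\sum_x\mathbb E|K_x\setminus K'_x|\le(m+1)|A|V(m)$, and
$$2X\ge\frac{\Psi(T)}{8(m+1)}-(m+1)|A|.$$
Since $|A|\le X$, the lemma follows. ∎

**Corollary 2.3.** Let $k=j+m+1$. Then
$$g(k)\ge\psi\big(g(j)+g(m)\big)-8\log(k+1). \tag{2.3}$$
Moreover, if $v\le\psi(u+g(m))-8\log(k+1)$, then
$$\mathbb P\big(\log|B_j|\ge u,\ \log|B_k|<v\big)\le e^{g(m)-v}. \tag{2.4}$$

*Proof.* For $N>0$, let $\sigma$ be the first $i\le j$ with $|S_i|\ge N/k$. Such an $i$ exists if $|B_j|\ge N$. On the event $\{\sigma=i\}\in\mathcal F_i$, Lemma 2.2 gives
$$\mathbb E\big[|B_{i+m+1}|\mid\mathcal F_i\big]\ge M:=\frac{\Psi(NV(m))}{24k^3}.$$

Take $N=V(j)/2$. By (2.1), $V(k)\ge M/(4k)\ge\Psi(V(j)V(m))/(192k^4)$. Since $192k^4\le(k+1)^8$, this proves (2.3).

Now take $N=e^u$. Then $e^v\le M/(4k)$. Lemma 2.1 and Chebyshev's inequality, applied on each event $\{\sigma=i\}$, bound the probability in (2.4) by $4kV(m)/M\le V(m)e^{-v}$. ∎

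The bound in the other direction is essentially [11, Lemma 3.1].

**Lemma 2.4.** For $k\ge1$, $x\ne0$ and $r>0$,
$$\mathbb P(D(0,x)\le k)\le ke^{w(k)}\sup_{\|z\|\ge\|x\|/k}p(z),\qquad\mathbb E|B_k\setminus\Lambda_{kr}|\le ke^{w(k)}\tau(r).$$

*Proof.* A geodesic from $0$ to $x\in B_k$ contains an edge $(y,z)$ with $\|z-y\|\ge\|x\|/k$. If $y\in S_j$, the part of the geodesic from $z$ to $x$ lies in $G-B_j$. Conditioning on $\mathcal F_j$ gives
$$\mathbb P(D(0,x)\le k)\le\sum_{j<k}\mathbb E\sum_{y\in S_j}\ \sum_{z:\,\|z-y\|\ge\|x\|/k}p(z-y)\,\mathbb P(D(z,x)\le k-1-j).$$
For the first claim, bound $p$ by its supremum and sum over $z$. For the second, sum over $x\notin\Lambda_{kr}$. ∎

## 3. The recursion

From now on assume (A1) and (A2), and put $\alpha=d/s$. We use standard facts on regular variation [2, §1.5].

Choose a continuous, strictly decreasing function $\lambda(r)\sim r^{-s}L(r)$. For large $T$, define $r_T$ by $\lambda(r_T)=1/T$. Then $r_T$ is regularly varying of index $1/s$. Also $\tau(r)\asymp\int_r^\infty t^{d-1}\lambda(t)\,dt$. This integral is regularly varying of index $d-s$ and is at least $cr^d\lambda(r)$. Therefore
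$$\Psi(T)\asymp r_T^d+T\tau(r_T)\asymp T\tau(r_T). \tag{3.1}$$
So $\Psi$ is comparable to a regularly varying function of index $\alpha$. By Potter's bounds, for every $\varepsilon>0$ and all $u,t\ge0$,
$$(\alpha-\varepsilon)t-C_\varepsilon\le\psi(u+t)-\psi(u)\le(\alpha+\varepsilon)t+C_\varepsilon. \tag{3.2}$$

Apply Lemma 2.4 with $T=e^{w(k)}$ and $r=r_T$. By (3.1), $V(k)\le Ck^d\Psi(T)$; for bounded $T$, use $r=1$ instead. Together with (2.3), this gives a constant $K\ge8$ such that
$$\boxed{\;|g(k)-\psi(w(k))|\le K\log(k+1)\quad\text{for all }k\ge1.\;} \tag{3.3}$$

To use (3.3) we need a crude lower bound on growth. It rests on the following result.

**Biskup's local density theorem** [3, Corollary 3.3]. Suppose that $p<1$, that the model percolates, and that $\liminf_{\|x\|\to\infty}\|x\|^{s'}p(x)>0$ for some $s'\in(d,2d)$. Let $\mathcal C_N$ be the cluster of $0$ in the graph induced on $\Lambda_N$. Then, for some $\rho>0$,
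$$\mathbb P\big(0\in\mathcal C_\infty,\ |\mathcal C_N|<\rho|\Lambda_N|\big)\to0\qquad(N\to\infty).$$

The conclusion is trivial if all nearest-neighbour edges are present. So it holds in our setting whenever $s<2d$. The next proof uses doubly exponential scales, as in [3, 11].

**Lemma 3.1.** If $s<2d$, then $\log|B_k|\ge k^{\eta-o(1)}$ almost surely on $\{0\in\mathcal C_\infty\}$.

*Proof.* Fix $\zeta\in(1,2d/s)$. Choose $\delta>0$ with $2(d-\delta)>\zeta(s+\delta)$ and $\zeta(d-\delta)>d$. For large $N_0$, set
$$N_{i+1}=N_i^\zeta,\qquad k_0=|\Lambda_{N_0}|,\qquad k_{i+1}=2k_i+1.$$
Call $x$ *$i$-good* if its ball of radius $k_i$ in the graph induced on $x+\Lambda_{N_i}$ has at least $N_i^{d-\delta}$ vertices. Write $N=N_{i+1}$. We consider two kinds of failure at step $i$.

Call $x$ *isolated* if it is $i$-good and $x+\Lambda_{N/2}$ contains fewer than $2N^{d-\delta}$ $i$-good vertices. The first failure is that $0$ is isolated. The box $\Lambda_{N/4}$ always contains fewer than $2N^{d-\delta}$ isolated vertices. By translation invariance, this failure has probability at most $CN^{-\delta}$.

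The second failure is that, for some $x$ with $3N_i<\|x\|\le N/2$, both $0$ and $x$ are $i$-good but no edge joins their two restricted balls. The edges between the two boxes are independent of the edges inside them, and each has probability at least $N^{-s-\delta}$. So this failure has probability at most $CN^d\exp(-N_i^{2(d-\delta)}N^{-s-\delta})$.

If $0$ is $i$-good and neither failure occurs, then $0$ is $(i+1)$-good, because $2N^{d-\delta}-|\Lambda_{3N_i}|\ge N^{d-\delta}$.

The sum over $i$ of the failure probabilities tends to $0$ as $N_0\to\infty$. By Biskup's theorem, so does $\mathbb P(0\in\mathcal C_\infty,\ 0\text{ is not }0\text{-good})$. If $0$ is $i$-good for all $i$, then $\liminf_k k^{-\log_2\zeta}\log|B_k|>0$. Let $\zeta\uparrow2d/s$. ∎

**Lemma 3.2.** Let $s<2d$.

1. We have $g(k)\ge k^{\eta-o(1)}$, $g(k)\sim\alpha w(k)$, and $g(2k)\ge(2\alpha-o(1))g(k)$.
2. For each $\varepsilon\in(0,1)$, $\liminf_k g(k+\lceil\varepsilon k\rceil)/g(k)>1$.
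3. If $s>d$, there is $c>0$ such that optimal splits $(j,m)$ of large $k$ satisfy $j\ge ck$ and $g(m)\le(1-c)g(k)$.

*Proof.* Part 1 follows from Lemma 3.1, (3.2), (3.3) and the bounded increments of $g$. Note that $2\alpha>1$.

For part 2, put $t=\lceil\varepsilon k\rceil$ and $\Delta(i)=g(i+t)-g(i)$. By part 1 and subadditivity, $|g(i)-\alpha w(i)|=o(g(k))$ uniformly in $1\le i\le2k$. If $(j,m)$ is an optimal split of $i\le k$, then $w(i+t)-w(i)\ge\Delta(j)$. Hence
$$\Delta(i)\ge\alpha\Delta(j)-o(g(k)),\qquad j\le i/2.$$
Starting from $i=k$, at most $\lceil\log_2(2/\varepsilon)\rceil$ such steps lead to some $j\le t/2$. For this $j$, part 1 and subadditivity give
$$\Delta(j)\ge g(t)-g(\lfloor t/2\rfloor)\ge cg(t)\ge c_\varepsilon g(k).$$
Thus $\liminf\Delta(k)/g(k)>0$.

For part 3, note that $g(j)=w(k)-g(m)\ge(1/\alpha-1-o(1))g(k)$. For each fixed $n$, part 1 gives $g(\lfloor2^{-n}k\rfloor)\le((2\alpha)^{-n}+o(1))g(k)$. So $j\ge ck$. Now apply part 2 at $m$. ∎

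## 4. Proof of Theorem 2

Markov's inequality and the Borel–Cantelli lemma give, for any $s$,
$$|B_k|\le k^2V(k)\quad\text{for all large }k,\text{ almost surely}. \tag{4.1}$$
For the lower bounds we give the ball a head start of $J$ steps and then follow optimal splits.

**The case $s>d$.** Fix $\alpha'\in(\alpha,1)$, and put
$$q=\lceil3/\eta\rceil,\qquad A=\frac{K+8q+1}{1-\alpha'},\qquad v_k=g(k)-A\log(k+1).$$
For a large integer $k_*$, let $J=k_*^q$ and $E_k=\{\log|B_{J+k}|\ge v_k\}$.

All the events $E_k$ with $k\le k_*$ hold if $\log|B_J|\ge g(1)k_*$. By Lemma 3.1, the probability that $0\in\mathcal C_\infty$ and this inequality fails tends to $0$ as $k_*\to\infty$.

Let $k>k_*$ have optimal split $(j,m)$. By (3.2) and (3.3),
$$\psi(v_j+g(m))\ge g(k)-(K+\alpha'A)\log(k+1)-C\ge v_k+8\log(J+k+1),$$
where we used $J+k+1\le(k+1)^q$. Apply (2.4) to the pair $(J+j,m)$. With Lemma 3.2(3), it gives
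$$\mathbb P(E_j\setminus E_k)\le e^{g(m)-v_k}\le(k+1)^Ae^{-cg(k)}.$$
This is summable in $k$. By considering the first $k$ for which $E_k$ fails, we obtain
$$\mathbb P(0\in\mathcal C_\infty,\ \text{some }E_k\text{ fails})\to0\qquad(k_*\to\infty).$$
If every $E_k$ holds, then $\log|B_k|\ge g(k)-Jg(1)-A\log(k+1)$ for all $k\ge J$. This proves the claim.

**The case $s=d$.** Fix $\varepsilon\in(0,1/3)$ and a large $k$. Define $k=k_0>k_1>\dots>k_n=0$ by letting $(k_{i+1},m_i)$ be an optimal split of $k_i$. Then $n\le\log_2(k+1)$. Put
$$J=\lceil k^{3\varepsilon}\rceil,\qquad H_i=k^{2\varepsilon}2^{-\varepsilon(n-i)},\qquad E_i=\{\log|B_{J+k_i}|\ge g(k_i)+H_i\}.$$
Note that $H_i\ge k^\varepsilon/2$. By (3.2) with $\alpha=1$ and by (3.3),
$$\psi(w(k_i)+H_{i+1})\ge g(k_i)-K\log(k+1)+2^{-\varepsilon/2}H_{i+1}-C\ge g(k_i)+H_i+8\log(2k+1).$$
So (2.4), applied to the pair $(J+k_{i+1},m_i)$, gives $\mathbb P(E_{i+1}\setminus E_i)\le e^{-H_i}$. Hence $\mathbb P(E_n\setminus E_0)\le\log_2(k+1)\,e^{-k^\varepsilon/2}$, which is summable in $k$.

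By Lemma 3.1, almost surely on $\{0\in\mathcal C_\infty\}$, the event $E_n=\{\log|B_J|\ge k^{2\varepsilon}\}$ holds for all large $k$. Therefore $|B_{k+\lceil k^{3\varepsilon}\rceil}|\ge V(k)$ for all large $k$. Since $g$ has bounded increments, $\log|B_k|\ge g(k)-O(k^{3\varepsilon})$. ∎

## 5. Proof of Theorem 1

Let $\ell(u)=u-\psi(u)$. This function is nondecreasing. By (3.1),
$$\ell(u)=\log\big(1/\tau(r_{e^u})\big)+O(1),\qquad\log r_{e^u}\sim u/s.$$
As $\tau$ is monotone, (C) is equivalent to
$$\int^\infty\ell(u)u^{-2}\,du<\infty. \tag{5.1}$$
Condition (C) forces $s=d$. When $s=d$ we have $\tau(r)\ge cL(r)$, so (T) implies (C).

Put $f(n)=g(n-1)$. Then $f(1)=0$, and (3.3) becomes
$$\Big|f(n)-\psi\Big(\max_{n'+n''=n}\big(f(n')+f(n'')\big)\Big)\Big|\le K\log n\qquad(n\ge2), \tag{5.2}$$
where $n',n''\ge1$.

### 5.1 Sufficiency

Assume (5.1), and let $u_i=f(2^i)$. By (5.2),
$$u_{i+1}\ge2u_i(1-\varepsilon_i),\qquad\varepsilon_i=\frac{\ell(2u_i)+K(i+1)}{2u_i}. \tag{5.3}$$
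By Lemma 3.2(1), $u_{i+1}\ge\frac32u_i>0$ for large $i$. The intervals $[2u_i,3u_i)$ are then disjoint, and
$$\frac{\ell(2u_i)}{2u_i}\le3\int_{2u_i}^{3u_i}\ell(u)u^{-2}\,du.$$
So $\sum_i\varepsilon_i$ converges, and $\gamma=\lim_i2^{-i}u_i>0$.

### 5.2 Necessity

Assume $\gamma>0$. Put $b_1=0$ and $b_n=\frac12\max\{0,\ell(\gamma(n-2))\}$ for $n\ge2$. This sequence is nondecreasing.

We claim that for a large constant $A$, the function $\hat f(n)=f(n)+A\sqrt n$ has the following property: every $n\ge2$ has a decomposition $n=n'+n''$ with
$$\hat f(n)\le\hat f(n')+\hat f(n'')-b_n. \tag{5.4}$$

If $b_n\ge K\log n$, take a maximizing pair in (5.2). The maximum is at least $\gamma(n-2)$, so
$$f(n)\le f(n')+f(n'')-2b_n+K\log n.$$
Together with $\sqrt n\le\sqrt{n'}+\sqrt{n''}$, this gives (5.4).

If $b_n<K\log n$, take $n'=\lfloor n/2\rfloor$. Subadditivity gives $f(n)\le f(n')+f(n'')+g(1)$. Also $A(\sqrt{n'}+\sqrt{n''}-\sqrt n)\ge g(1)+K\log n$ for all $n\geq2$, once $A$ is large. This again gives (5.4).

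Iterating (5.4) produces a binary tree with $n$ leaves. Let $n_v$ be the number of leaves below an internal node $v$. Since $\hat f\ge0$ and $\hat f(1)=A$, we have $\sum_vb_{n_v}\le An$.

For $2\le i\le n$, let $N_i\ge1$ be the number of nodes with $n_v\ge i$. These nodes form a subtree containing the root. It has $N_i+1$ children outside itself, each with fewer than $i$ leaves. Hence $(N_i+1)i\ge n$, and so $N_i\ge n/(2i)$. Therefore
$$An\ge\sum_{i=2}^n(b_i-b_{i-1})N_i\ge\frac n2\sum_{i=2}^n\frac{b_i-b_{i-1}}i.$$
Letting $n\to\infty$ gives $\sum_ib_i/(i(i+1))\le2A$, which implies (5.1).

It remains to check almost sure convergence. If $\gamma=0$, it follows from (4.1). If $\gamma>0$, then (C) holds, so $s=d$ and Theorem 2 applies. ∎

### 5.3 Condition (T) is not necessary

Let $s=d$ and $L(r)=e^{-l(\log r)}$, with all nearest-neighbour edges present. Define the continuous function $l$ as follows. Start with $t_1=1$ and $l(1)=0$. On $[t_n,2t_n]$, let $l$ have slope $1/n$. Then keep it at the value $h_n=l(2t_n)$ until $t_{n+1}=2t_n+e^{h_n}/n^2$.

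The function $L$ is nonincreasing and slowly varying. We have $t_n\ge2^{n-1}$ and $h_n\ge t_n/n$. The $n$th sloped piece contributes at most $ne^{-h_{n-1}}$ to $\int e^{-l}$, where $h_0=0$. The $n$th flat piece contributes exactly $n^{-2}$. So $p$ is summable.

For $t\in[t_{n-1},t_n]$ we have $\int_t^\infty e^{-l}\ge n^{-2}$. Thus $\tau(r)\ge c(\log\log r)^{-2}$ for large $r$, and (C) holds. However,
$$\int_1^\infty\frac{l(t)}{t^2}\,dt\ge\sum_n\frac{t_n}n\int_{2t_n}^\infty\frac{dt}{t^2}=\sum_n\frac1{2n}=\infty,$$
so (T) fails.

## 6. Proof of Theorem 3

We use the following comparison principle. Let $t_0\ge1$, and let $F$ be positive and concave on $[t_0,\infty)$. Suppose that
$$\psi(2F(t/2))+K\log t\le F(t)\qquad(t\ge2t_0). \tag{6.1}$$
Then $f(n)\le F(t_0n)$ for all $n\ge1$. This follows from (5.2) by induction, because $F(t_0n')+F(t_0n'')\le2F(t_0n/2)$.

**(a)** By (3.1), $\psi(u)=\alpha u+O(1)$ for $u\ge0$. Since $2\alpha=2^\eta$, the comparison principle applies to $F(t)=t^\eta-t^{\eta/2}$ with $t_0$ large. Hence $f(n)\le Cn^\eta$.

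Extend $f$ to $[0,\infty)$ by linear interpolation, with $f(0)=0$. By (5.2) and bounded increments,
$$f(t+t')\ge\alpha\big(f(t)+f(t')\big)-C\log(2+t+t'). \tag{6.2}$$
So for each $t>0$, the bounded sequence $2^{-i\eta}f(2^it)$ has summable negative increments. It therefore converges, and its limit satisfies $\Gamma(t)\ge f(t)-C\log(2+t)$.

The function $\Gamma$ is nondecreasing, and $\Gamma(2t)=2^\eta\Gamma(t)$. It is positive for large $t$ by Lemma 3.2(1), and hence for all $t$ by scaling. By (6.2) and scaling it is midpoint concave. Being monotone, it is therefore concave and continuous. Being unbounded, it is strictly increasing.

Monotone functions that converge pointwise to a continuous limit on $[1,2]$ converge uniformly there. So $g(k)\sim\Gamma(k)$, and Theorem 2 completes the proof.

**(b)** Here $\tau(r)\asymp(\log r)^{1-a}$, so $\ell(u)=O(\log u)$ and $\gamma>0$. By (5.2), $f(2n)\ge2f(n)-C\log(2n)$. Iterating gives $\gamma n\ge f(n)-C\log(2n)$. Since also $g(k)\ge\gamma k$, we get $g(k)=\gamma k+O(\log k)$.

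Now take
$$j=\lceil A\log k\rceil,\qquad m=k-1-j,\qquad u=\gamma j/2,\qquad v=g(m)+2\log k.$$
If $A$ is large, (2.4) applies for all large $k$ and gives the bound $k^{-2}$. By Theorem 1, $\log|B_j|\ge u$ for all large $k$, almost surely on $\{0\in\mathcal C_\infty\}$. Hence eventually $\log|B_k|\ge v\geq\gamma k-O(\log k)$. Combine this with (4.1).

**(c)** Put $\nu=b/(d\log2)$. Since $L(r)\log^2r$ is eventually decreasing, $cL(r)\le\tau(r)\le CL(r)\log r$. Also $\log r_{e^u}=u/d+O(u/\log u)$. Therefore
$$\frac{\ell(u)}u=\frac{\nu\log2}{\log u}+O\Big(\frac1{\log^2u}\Big). \tag{6.3}$$

Write $x=\log t$, and let $F(t)=tx^{-\nu}(1-x^{-1/2})$. This function is positive and concave for large $t$, and
$$\frac{2F(t/2)}{F(t)}=1+\frac{\nu\log2}x-\frac{\log2}{2x^{3/2}}+O(x^{-2}).$$
By (6.3),
$$\psi(2F(t/2))=F(t)\Big(1-\frac{\log2}{2x^{3/2}}+O(x^{-2}\log x)\Big).$$
So (6.1) holds for large $t_0$, and $f(n)\le Cn(\log n)^{-\nu}$ for $n\ge2$.

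Let $u_i=f(2^i)$. By Lemma 3.2(1), $\log u_i\sim i\log2$. Then (5.3) and (6.3) give $u_i\ge2^ii^{-C}$ for large $i$, so $\log u_i=i\log2+O(\log i)$. Substituting this back gives
$$u_{i+1}\ge2u_i\big(1-\nu/i-O(i^{-2}\log i)\big).$$
Thus $\log(2^{-i}i^\nu u_i)$ is bounded above and has summable negative increments. It converges to a finite limit. Hence $f(n)\sim c_*n(\log n)^{-\nu}$ along powers of two, with $c_*\in(0,\infty)$.

For each fixed integer $q$, subadditivity and (5.2) give $f(qn)\sim qf(n)$. So the same asymptotic holds along $n=q2^i$. Given $Q$, every large $n$ lies between $q2^i$ and $(q+1)2^i$ for some $q\in[Q,2Q)$. Use the monotonicity of $f$ and let $Q\to\infty$. Theorem 2 completes the proof. ∎

## 7. Proof of Theorem 4

We first show that a large part of $B_k$ lies in a box of volume roughly $V(k)$.

**Lemma 7.1.** Under the hypotheses of Theorem 4, let $\varepsilon\in(0,1)$ and $\varrho=V(k)^{(1+\varepsilon)/d}$. Then
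$$\mathbb P\big(0\in\mathcal C_\infty,\ |B_k\cap\Lambda_\varrho|<V(k)^{1-\varepsilon}\big)\to0\qquad(k\to\infty).$$

*Proof.* If $s>d$, Lemmas 2.4 and 3.2(1) give
$$\mathbb E|B_k\setminus\Lambda_\varrho|\le ke^{w(k)}\tau(\varrho/k)=V(k)^{1-\varepsilon(s-d)/d+o(1)}.$$
The claim follows from Markov's inequality and Theorem 2.

Now let $s=d$ and assume (T), so that $\gamma>0$. Delete all edges longer than $e^{\gamma k/d}$, and mark quantities in the truncated model with a tilde. Section 2 applies to this model, and $\tilde B_k\subset B_k\cap\Lambda_\varrho$ for large $k$. Restricting the sum that defines $\tilde\Psi$ to $\frac12e^{u/d}<\|x\|\le e^{u/d}$ gives
$$\tilde\psi(u)\ge u+\log L(e^{u/d})-C_0\qquad(u_0\le u\le\gamma k),$$
with $u_0$ and $C_0$ independent of $k$. Put
$$\xi(t)=C_0+8\log(2t)-\log L(e^{2\gamma t/d}).$$
By (T), $\xi$ is eventually positive and increasing, and $\int^\infty\xi(t)t^{-2}\,dt<\infty$.

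Fix $\delta\in(0,1/10)$ and then a large integer $N>1/\delta$. For $k\geq N$, choose $I$ so that $n_0=\lfloor2^{-I}k\rfloor\in[N,2N)$, and set $n_i=2^in_0$. Then $(1-\delta)k\le n_I\le k$. Define
$$v_0=(1-\delta)\gamma n_0,\qquad v_{i+1}=2v_i-\xi(n_i).$$
Since $\sum_i\xi(n_i)/(2n_i)\le\int_N^\infty\xi(t)t^{-2}\,dt$, we have $(1-2\delta)\gamma n_i\le v_i\le\gamma n_i$ when $N$ is large. For $i<I$ it follows that
$$v_{i+1}\le\tilde\psi(2v_i)-8\log(2n_i).$$

For fixed $N$, the radius $n_0-1$ stays bounded while the truncation length tends to infinity. We have $g(n_0-1)\geq\gamma(n_0-1)>v_0$. So monotone convergence and Theorem 1 give, for large $N$ and then large $k$,
$$\tilde g(n_0-1)\ge v_0,\qquad\mathbb P\big(0\in\mathcal C_\infty,\ \log|\tilde B_{n_0-1}|<v_0\big)\le\delta.$$
By (2.3) and induction, $\tilde g(n_i-1)\ge v_i$ for all $i\le I$. Then (2.4) gives, for $i<I$,
$$\mathbb P\big(\log|\tilde B_{n_i-1}|\ge v_i,\ \log|\tilde B_{n_{i+1}-1}|<v_{i+1}\big)\le e^{g(n_i)-v_{i+1}}\le e^{-\gamma n_i/2}.$$
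For large $N$ these bounds sum to at most $\delta$. Thus $\log|\tilde B_k|\ge(1-3\delta)\gamma k$ on $\{0\in\mathcal C_\infty\}$, outside an event of probability at most $2\delta$. Since $\delta$ is arbitrary, the lemma follows. ∎

**Lower bound.** Fix $\varepsilon\in(0,1)$, and let $k=\lfloor(1-\varepsilon)k_x\rfloor$. By Lemma 3.2, $g(k)\le(1-c)d\log\|x\|$ and $\log k=o(\log\|x\|)$. Since $w(k)\sim(s/d)g(k)$, Lemma 2.4 gives
$$\mathbb P(D(0,x)\le k)\le\|x\|^{-cs+o(1)}\to0.$$

**Upper bound.** Let $k=\lceil(1+\varepsilon)k_x\rceil$. Write $k=j+m+1$, using an optimal split if $s>d$ and a split with $|j-m|\le1$ if $s=d$. By Lemma 3.2, both $j$ and $m$ tend to infinity, and for some $c>0$,
$$V(j)V(m)\ge V(k)^{s/d-o(1)},\qquad\max\{V(j),V(m),\|x\|^d\}\le V(k)^{1-c}.$$
For $s=d$ we have also used $g(k)\sim\gamma k$.

Put $r=V(k)^{(1-c/2)/d}$. By Lemma 7.1, on $\{0,x\in\mathcal C_\infty\}$ and outside an event of probability $o(1)$,
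$$|B_j\cap\Lambda_r|\ge V(j)^{1-c/4},\qquad|B_m(x)\cap(x+\Lambda_r)|\ge V(m)^{1-c/4}.$$
Points of these two sets differ by at most $3r$ in norm. Apart from a fixed finite set of $z$, we have $p(z)\ge r^{-s-o(1)}$ uniformly on $\Lambda_{3r}$. Hence, for large $\|x\|$,
$$\sum_{y\in B_j,\ z\in B_m(x)}p(y-z)\ge V(k)^{cs/(4d)-o(1)}\ge k^3.$$
So there are $j'\le j$ and $m'\le m$ for which the pairs with $D(0,y)=j'$ and $D(x,z)=m'$ contribute at least $k$ to this sum.

Fix $j'$ and $m'$. Reveal the successive balls about $0$ up to radius $j'$ and about $x$ up to radius $m'$. If the two final balls are disjoint, the edges between their outer spheres remain independent with their original probabilities. If $D(0,x)>k$, the balls are disjoint and all those edges are absent. A union bound over $j'$ and $m'$ gives
$$\mathbb P\big(0,x\in\mathcal C_\infty,\ D(0,x)>k\big)\le o(1)+k^2e^{-k}\to0.$$

Finally, $\mathbb P(0,x\in\mathcal C_\infty)\ge\mathbb P(0\in\mathcal C_\infty)^2>0$ by Harris' inequality, so both bounds hold after conditioning. ∎

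## 8. No nonamenable subgraph

**Proposition 5.** For every symmetric summable $p$, almost surely every nonempty subgraph $G'$ of $G$ satisfies $\inf_W|\partial W|/|W|=0$. Here $W$ ranges over the finite nonempty vertex sets of $G'$, and $\partial W$ is the edge boundary in $G'$.

*Proof.* By translation invariance and countability, it suffices to fix $h>0$ and exclude subgraphs $G'$ that contain $0$ and have infimum at least $2h$. Call an edge *short* if its length is at most $R$, and *long* otherwise.

A graph on a subset of $\mathbb Z^d$ with only short edges has bounded degrees and polynomial growth. So each of its vertices lies in a finite connected set $W$ with at most $h|W|$ boundary edges.

Apply this to the short edges of $G'$ at $0$, and call the resulting set $U$. Then apply it to the short edges of $G'-U$ at a $G'$-neighbour of $U$, add the new set to $U$, and repeat. This produces arbitrarily large connected sets $U\ni0$ with at most $h|U|$ short boundary edges in $G'$. Each of them therefore has at least $h|U|$ long boundary edges.

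Let $\mu=\sum_xp(x)$. By Cayley's formula, the expected number of connected sets $U\ni0$ of size $n$ in $G$ is at most $n^{n-2}\mu^{n-1}/(n-1)!\le e^n\mu^{n-1}$. Suppose $\tau(R)<h$. By Chernoff's bound, a given $U$ has at least $hn$ long boundary edges with probability at most $(e\tau(R)/h)^{hn}$, independently of its internal edges. For large $R$, the product of these bounds is summable in $n$. The Borel–Cantelli lemma finishes the proof. ∎
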